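\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Linear-optics-based quantum target detection at the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled light can reveal a faint object in bright noise with fewer photons than classical light. The receivers known to give the full advantage use non-linear optics or feed-forward, and an experiment with a fixed linear-optical Bell analyzer lost its advantage at a signal to noise ratio of about 1/40. Here we show theoretically that fixed beam splitters and photon counters are enough. With a suitably encoded idler, they approach the largest error exponent that quantum mechanics allows, for every reflectivity and every level of thermal noise, and without knowledge of the phase of the target. In bright noise this is 6 dB above the best classical light. The encoding is very large, so we also analyze two simple receivers. One beam splitter and one on/off detector give a gain of $4/e$ over classical light in bright noise. Polarization-entangled pairs read by a balanced beam splitter outperform every separable polarization probe at arbitrarily small signal to noise ratio.
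\end{abstract}

\maketitle

\section{Introduction}

Quantum illumination detects a weakly reflecting object by sending out a signal that is entangled with a retained idler \cite{lloyd}. In bright thermal noise it can raise the error exponent 6 dB above that of any classical light of the same energy \cite{tan}. Nair and Gu bounded the exponent of every probe and measurement at all noise levels \cite{nairgu}, and high-dimensional Bell states attain their bound with an abstractly defined measurement \cite{pannu,shapiro}. The known structured receivers need either a non-linear medium or feed-forward. Parametric amplification and phase conjugation give 3 dB \cite{guha}, as does heterodyne detection that controls a homodyne detector \cite{reichert}. The full 6 dB has been reached with sum-frequency generation \cite{zhuang}, and with heterodyne detection that reprograms an interferometer acting on the idler \cite{shi}. If the phase of the target is unknown, identical measurements on independent single-mode signals give no advantage at leading order in the reflectivity \cite{shiraiwa}. Probes with a definite total photon number, including one photon shared between signal and idler, and interference measurements for such probes have also been studied \cite{lee,tham}. We know of no fixed passive receiver that has been shown to exceed 3 dB, or to beat classical light when the phase is unknown.

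Aguilar \emph{et al.} tested a fixed passive receiver with polarization-entangled photons \cite{aguilar}. It outperformed separable photons only for a signal to noise ratio above about 1/40, or a projected 1/400 with faster electronics. They traced this to multi-photon noise and concluded that very high noise calls for non-linear devices. Here we prove that this is not a limitation of linear optics, in three steps of increasing strength. First, the same photon pairs keep an advantage over separable photons at all noise levels if the detectors resolve photon number. Second, a $d$-mode version of these pairs beats all classical light in bright noise, using one beam splitter and one on/off detector. Third, and this is our main result, fixed passive receivers come arbitrarily close to the Nair--Gu bound itself. None of the three schemes needs the phase of the target.

\section{Target detection with fixed linear optics}

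We use the standard model \cite{tan,nairgu}. Each signal mode $\hat c_j$ produces a return mode
\begin{equation}
\hat b_j=\sqrt{\kappa}\,e^{i\theta}\hat c_j+\sqrt{1-\kappa}\,\hat e_j ,
\label{eq:channel}
\end{equation}
where the $\hat e_j$ are independent thermal modes with mean photon number $N_B/(1-\kappa)$ and $N_B>0$. The reflectivity satisfies $0<\kappa<1$ when the object is present, and $\kappa=0$ when it is absent. The phase $\theta$ is common to the modes of one pulse and is otherwise arbitrary. We write
\begin{equation}
\tk=\frac{\kappa}{N_B+1},\qquad q=\frac{N_B}{N_B+1}.
\end{equation}

By a \emph{fixed passive receiver} we mean a network of beam splitters and phase shifters followed by photon counters. Its inputs are the return, the idler and vacuum, and none of its settings depends on a measurement result. All components are taken to be ideal.

Our figure of merit is the exponent $\xi$ with which the error probability decays per transmitted photon. For equal priors and mean signal photon number $n$, every probe and every measurement obey $P_e\ge\frac14(1-\tk)^n$ \cite{nairgu}. Therefore
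\begin{equation}
\xi\le\xi_{\max}=-\ln(1-\tk).
\label{eq:limit}
\end{equation}

\subsection{Classical Strategy: Coherent light and separable photons}

There are two benchmarks. The stronger is the best exponent of any mixture of coherent states, with any receiver and with $\theta$ known \cite{tan},
\begin{equation}
\xi_{c}=\kappa\left(\sqrt{N_B+1}-\sqrt{N_B}\right)^2=\frac{\tk}{(1+\sqrt q)^2}.
\label{eq:classical}
\end{equation}
The weaker, used in Ref.~\cite{aguilar}, is a single signal photon whose polarization is not entangled with the idler. We denote by $\xi_{\rm sep}$ its exponent, optimized over all receivers.

\subsection{Quantum Strategy: Bell states and a fixed analyzer}

Each of our pulses carries exactly one signal photon, in the state
\begin{equation}
\ket{\phi_d}=\frac{1}{\sqrt d}\sum_{j=1}^{d}\hat c_j^\dagger\ket{0}\otimes\ket{j}_A ,
\label{eq:probe}
\end{equation}
where the $\ket{j}_A$ are orthonormal states of the idler $A$. The three schemes differ in how these states are encoded in light.

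When each pulse is measured in the same way, with outcome distributions $P_0$ and $P_\kappa$, the exponent is the Chernoff information \cite{cover},
\begin{equation}
\xi=-\ln\min_{0\le\omega\le1}\sum P_0^{\,\omega}P_\kappa^{1-\omega}.
\end{equation}
We need two consequences. Suppose that $P_\kappa=P_0(1+\tk\Delta)$, where $\Delta\ge-1$ is independent of $\kappa$ and has finite variance under $P_0$. Expansion to second order, with dominated convergence, gives
\begin{equation}
\xi=\tfrac18\tk^2\langle\Delta^2\rangle_0+o(\kappa^2).
\label{eq:weak}
\end{equation}
Suppose instead that the outcome is binary, with false alarm probability $P_F$ and detection probability $P_D$. Then $\xi\ge-\ln[P_F^{\omega}+(1-P_D)^{1-\omega}]$ for every $\omega$. Letting $P_F\to0$ and then $\omega\to0$, we have
\begin{equation}
\liminf\xi\ge-\ln\left(1-\liminf P_D\right).
\label{eq:dark}
\end{equation}

\section{Analysis and results}

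\subsection{Accounting for the noise}

We keep all orders in the number of background photons. The channel \eqref{eq:channel} is a pure loss of transmissivity $\tk$ followed by a quantum-limited amplifier of gain $N_B+1$ \cite{nairgu}. The loss removes the photon with probability $1-\tk$ and otherwise leaves $\ket{\phi_d}$ unchanged up to a phase. The amplifier maps vacuum to the thermal state $\tau$, with weights $p_n=(1-q)q^n$ in each mode. Its two-mode squeezer $S$ satisfies $S\hat c_j^\dagger\ket0=\hat b_j^\dagger S\ket0/\sqrt{N_B+1}$. The state at the receiver is therefore
\begin{equation}
\rho_\kappa=\frac{1-\tk}{d}\,\tau\otimes\openone
+\frac{\tk}{d(N_B+1)}\sum_{i,j}\hat b_i^\dagger\tau\hat b_j\otimes\kb{i}{j},
\label{eq:state}
\end{equation}
in agreement with Ref.~\cite{shapiro}. It does not depend on $\theta$.

We can now evaluate the separable benchmark. A separable probe is a mixture of pure polarization states, and telling the receiver which one was sent can only help. The relevant state is then Eq.~\eqref{eq:state} with $d=1$. It is diagonal in photon number under both hypotheses, so counting is optimal. A count $n$ gives $\Delta=n/N_B-1$, and hence
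\begin{equation}
\xi_{\rm sep}=\frac{\tk^2}{8q}+o(\kappa^2).
\label{eq:sep}
\end{equation}

\subsection{Recovering the polarization advantage}
\label{sec:pair}

Take $d=2$, with $j=1,2$ the two polarizations, $\ket{1}_A=\hat a_2^\dagger\ket0$ and $\ket{2}_A=\hat a_1^\dagger\ket0$. This is the Bell pair of Ref.~\cite{aguilar} after a half-wave plate. We combine the return and the idler on a balanced beam splitter \cite{hom} and count the photons of each polarization in both outputs. The ratio of noise to signal photons is $g=2N_B/\kappa$, so the limit of interest is $\kappa\to0$. We will show that, for every $N_B>0$,
\begin{equation}
G\equiv\lim_{\kappa\to0}\frac{\xi}{\xi_{\rm sep}}\ge1+\frac{3-2\sqrt2}{6}>1 ,
\label{eq:result1}
\end{equation}
with $G\to2$ for $N_B\to0$ and $G\to5/4$ for $N_B\to\infty$.

Let $k_j$ and $l_j$ be the two counts in polarization $j$. Put $n_j=k_j+l_j$ and $t_j=(k_j-l_j)/\sqrt{n_j}$, with $t_j=0$ if $n_j=0$. The amplitude of these counts is $u_j=2^{-n_j/2}\binom{n_j}{k_j}^{1/2}$ if all $n_j$ photons come from the return, and $t_ju_j$ if one comes from the idler. Let $\mathbb E$ denote the average over the distribution $\Pi=p_{n_1}p_{n_2}u_1^2u_2^2$, and define
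\begin{equation}
T=t_1^2+t_2^2,\qquad Y=(\sqrt{n_1}\,t_2+\sqrt{n_2}\,t_1)^2 .
\end{equation}
Using $p_{n-1}=p_n/q$ in Eq.~\eqref{eq:state}, we find
\begin{equation}
P_0=\frac{\Pi\,T}{2q},\qquad \Delta=\frac{Y}{N_BT}-1 .
\end{equation}
Outcomes with $T=0$ occur under neither hypothesis, and ratios with $T$ in the denominator are set to zero there. Since $Y\le(n_1+n_2)T$, the variance of $\Delta$ is finite. Its mean is zero, so Eqs.~\eqref{eq:weak} and \eqref{eq:sep} give
\begin{equation}
G=\frac{\mathbb E[Y^2/T]}{2N_B^2}-q .
\end{equation}

We have $Y=0$ unless $n_1,n_2\ge1$. For fixed $n_1,n_2\ge1$, the $t_j$ are independent and symmetric, with second moment 1 and fourth moment $3-2/n_j$. Let $\sigma$ be the conditional mean of $t_1^2t_2^2/T$. The conditional mean of $t_j^4/T$ is then $1-\sigma$. That of $Y^2/T$ is $n_1^2+n_2^2+\sigma W$, where $W=6n_1n_2-n_1^2-n_2^2$. The first two terms contribute $1+q$ to $G$, leaving
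\begin{equation}
G=1+\frac{(1-q)^4}{2}\sum_{n_1,n_2\ge1}q^{\,n_1+n_2-2}\,\sigma W .
\label{eq:G}
\end{equation}

The inequality $t_1^2t_2^2/T\le T/4$ gives $\sigma\le1/2$. The Cauchy--Schwarz inequality gives $\sigma\ge1/\langle t_1^2t_2^2T\rangle\ge1/6$. Now fix $n=n_1+n_2\ge2$, so that $W=8n_1(n-n_1)-n^2$, and sum over $1\le n_1\le n-1$. Then
\begin{equation}
\sum W=\frac{n^3+3n^2-4n}{3}\ge\frac{n^3}{3}.
\end{equation}
The negative part $W_-=\max(-W,0)$ is symmetric about $n_1=n/2$ and non-increasing on $[0,n/2]$. Its sum is thus at most its integral over $[0,n]$, which is $(\sqrt2-1)n^3/3$. It follows that
\begin{equation}
\sum\sigma W\ge\frac16\sum W-\frac13\sum W_-\ge\frac{3-2\sqrt2}{18}\,n^3 .
\end{equation}
Together with $\sum_{n\ge2}n^3q^{n-2}\ge6/(1-q)^4$, this proves Eq.~\eqref{eq:result1}.

For $N_B\to0$ only $n_1=n_2=1$ contributes to Eq.~\eqref{eq:G}, with $\sigma W=2$, so $G\to2$. For $N_B\to\infty$ the $t_j$ tend to independent standard normal variables, so $\sigma\to1/4$. The $n_j/N_B$ tend to independent exponential variables, so $\mathbb E[W]/N_B^2\to2$. This gives $G\to5/4$.

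\subsection{Improving on coherent light}
\label{sec:hole}

The exponent just found is of order $\kappa^2$, whereas $\xi_c$ is of order $\kappa$. To beat coherent light we increase $d$. Let $\ket j_A$ have one photon in each of $d$ idler modes except mode $j$, which is empty. For $d=2$ this is the pair used above.

We mix each idler mode with its return mode, and send
\begin{equation}
\hat o_j=\sqrt{1-r}\,\hat a_j+\sqrt r\,\hat b_j,\qquad r=\frac{1}{d(N_B+1)},
\end{equation}
to an on/off detector. If the modes are time bins, one beam splitter and one detector suffice. We record ``yes'' when all $d$ bins click. This requires a return photon to fill the empty mode, and the amplitudes for the $d$ positions of that mode add coherently only if the object is present. We will show that
\begin{equation}
P_F\le\frac1d,\qquad P_D\ge\frac{\tk}{e}\left(1-\frac1d\right)^5 .
\label{eq:result2}
\end{equation}

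For one bin the no-click operator is $\openone-M={:}e^{-\hat o^\dagger\hat o}{:}$. Its idler matrix elements are
\begin{align}
\bra0(\openone-M)\ket0&={:}e^{-r\hat b^\dagger\hat b}{:}\,,\nonumber\\
\bra1(\openone-M)\ket1&={:}[r+r(1-r)\hat b^\dagger\hat b]e^{-r\hat b^\dagger\hat b}{:}\,,\\
\bra1(\openone-M)\ket0&=-\sqrt{r(1-r)}\;{:}e^{-r\hat b^\dagger\hat b}\,\hat b{:}\,.\nonumber
\end{align}
We average them with the Gaussian $P$ function of $\tau$, using $\hat b^\dagger\tau=\tau\hat b^\dagger/q$. With $\nu=rN_B$, this gives
\begin{align}
h_0&=\Tr[M\,\tau\otimes\kb00]=\frac{\nu}{1+\nu},\nonumber\\
h_1&=\Tr[M\,\tau\otimes\kb11]=1-\frac{r(N_B+1)}{(1+\nu)^2},\\
h_\times&=\Tr[M\,\hat b^\dagger\tau\otimes\kb01]=\frac{\sqrt{r(1-r)}\,(N_B+1)}{(1+\nu)^2}.\nonumber
\end{align}

Thus $P_F=h_0h_1^{d-1}\le\nu\le1/d$. In Eq.~\eqref{eq:state}, each term with $i\ne j$ contributes a factor $h_\times^2h_1^{d-2}$, and all other terms contribute non-negative amounts. Hence
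\begin{align}
P_D&\ge\frac{\tk(d-1)}{N_B+1}\,h_\times^2h_1^{d-2}\nonumber\\
&=\tk\left(1-\frac1d\right)\frac{1-r}{(1+\nu)^4}\,h_1^{d-2}.
\end{align}
Each of $1-r$, $1/(1+\nu)$ and $h_1$ is at least $1-1/d$. So $P_D\ge\tk(1-1/d)^{d+4}$, and Eq.~\eqref{eq:result2} follows from $(1-1/d)^{d-1}\ge1/e$.

By Eqs.~\eqref{eq:classical} and \eqref{eq:dark},
\begin{equation}
\liminf_{d\to\infty}\frac{\xi}{\xi_c}\ge\frac{(1+\sqrt q)^2}{e}.
\end{equation}
The right side exceeds 1 for $N_B\ge0.73$ and tends to $4/e\approx1.47$ in bright noise. The same measurement is applied to every mode and the phase is unknown, as in Ref.~\cite{shiraiwa}. The bound found there does not apply, because our probe is entangled across many signal modes.

\subsection{Reaching the quantum limit}
\label{sec:limit}

We now remove the factor $1/e$. Our main result is the following. \emph{For every $\kappa$, $N_B$, $d\ge2$ and $\epsilon>0$, there are idler states $\ket j_A$ of finitely many modes and a fixed passive receiver such that, for all $\theta$,}
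\begin{equation}
P_F\le\frac1d+\epsilon,\qquad P_D\ge\tk-\epsilon .
\label{eq:result3}
\end{equation}
By Eqs.~\eqref{eq:limit} and \eqref{eq:dark}, it follows that
\begin{equation}
\sup_{\substack{\text{probes and fixed}\\ \text{passive receivers}}}\xi=\xi_{\max}=-\ln\left(1-\frac{\kappa}{N_B+1}\right).
\label{eq:main}
\end{equation}
The gain over classical light is at least $(1+\sqrt q)^2$. This is larger than 1 at every noise level and tends to 4, or 6 dB, in bright noise.

We first describe a receiver with feed-forward that has the required performance. We then show in four steps that a fixed network can imitate it.

\emph{The measurement to be imitated.} As in Ref.~\cite{shi}, let us heterodyne the return, with result $\beta\in\mathbb C^d$. By Eq.~\eqref{eq:state}, the unnormalized idler state is
\begin{equation}
\rho_\kappa(\beta)=\frac{Q(\beta)}{d}\left[(1-\tk)\openone+\frac{\tk\,|\beta|^2}{N_B+1}\kb{v}{v}\right].
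\end{equation}
Here $\ket v=\sum_j\beta_j^*\ket j/|\beta|$, and $Q$ is the Gaussian density with $\langle|\beta_j|^2\rangle=N_B+1$. Projecting the idler onto $\ket v$ gives
\begin{equation}
P_F=\frac1d,\qquad P_D=\tk+\frac{1-\tk}{d}.
\label{eq:ideal}
\end{equation}
The difficulty is that $\ket v$ depends on $\beta$.

\emph{Step 1: what a fixed network can measure.} For a qubit, define $O(w)=w\kb01+w^*\kb10$, so that $O(1)$ is the Pauli operator $X$. Let $y$ be a real parameter vector with probability distribution $\mu$. A \emph{readout} of a finite-dimensional system consists of three things:
\begin{enumerate}
\item[(a)] an isometry $V$, independent of $y$, into finitely many qubits;
\item[(b)] a measurement of $O(e^{i\vartheta_i})$ on each qubit $i$, where $\vartheta_i=\lambda_iy_{m(i)}$ is a fixed real multiple, possibly zero, of one coordinate of $y$;
\item[(c)] a fixed function of the resulting signs, with value ``yes'' or ``no''.
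\end{enumerate}
A readout defines an operator $0\le E(y)\le\openone$ for the answer ``yes''. We call a function $E(y)$ \emph{attainable} if there are readouts $E_k$ with $\int\|E_k-E\|\,d\mu\to0$. Limits of attainable functions in this sense are attainable. If attainable measurements are made on separate subsystems, a fixed function of their results is again attainable, since the errors add. By Naimark's theorem, qubits with $\lambda_i=0$ can also implement any fixed measurement with finitely many outcomes.

Now let $y$ list the real and imaginary parts of $\beta$. We claim that a fixed passive receiver can approximate any readout of the idler. Split each return mode with a vacuum mode $\hat f_j$ on a balanced beam splitter. The real and imaginary parts of $\hat b_j+\hat f_j^\dagger$ are quadratures of the two outputs. This gives $2d$ commuting quadratures $\hat y_m$, whose joint measurement would be heterodyne detection. We leave them unmeasured.

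At the transmitter, apply $V$ to the idler and encode each qubit in one mode as $\ket0\mapsto\ket{\alpha}$, $\ket1\mapsto\ket{-\alpha}$ \cite{ralph}. The images of the $\ket j$ become orthonormal as $\alpha\to\infty$, so they can be orthonormalized with no effect on the limit.

At the receiver, couple idler mode $i$ to the mode carrying $\hat y_{m(i)}$ with a beam splitter $U$ of mixing angle $\varphi$. Choose its phase and the value of $\alpha\sin\varphi$ so that the light leaking out of $\ket{\pm\alpha}$ displaces that mode by $\exp(\mp i\lambda_i\hat y_{m(i)}/2)$. Moving the displacement $D_i(\pm\alpha)$ through $U$ gives, for any state $\ket\psi$ of the other modes,
\begin{equation}
U\ket{\pm\alpha}\ket\psi=D_i(\pm\alpha\cos\varphi)\,e^{\mp i\lambda_i\hat y_{m(i)}/2}\,U\ket0\ket\psi .
\end{equation}
As $\alpha\to\infty$ we have $\varphi\to0$, and $U\ket0\ket\psi\to\ket0\ket\psi$ in norm. The beam splitter thus acts in the limit as the gate $\exp(-i\lambda_i\hat y_{m(i)}Z_i/2)$. Finally, count the photons in mode $i$. Their parity exchanges $\ket{\pm\alpha\cos\varphi}$, and so measures $X_i$.

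There are finitely many of these gates, and they all commute with the $\hat y_m$. After the modes carrying the $\hat y_m$ are discarded, the probability of ``yes'' therefore converges to
\begin{equation}
\int\Tr[E(y)\rho_\kappa(\beta)]\,d^{2d}\beta .
\label{eq:prob}
\end{equation}
Take $\mu$ to be the average of the distributions of $\beta$ under the two hypotheses. Replacing $E$ by $E'$ changes Eq.~\eqref{eq:prob} by at most $2\int\|E-E'\|\,d\mu$. To prove Eq.~\eqref{eq:result3}, it remains only to show that $\kb vv$ is attainable.

\emph{Step 2: arbitrary angles.} We show that, for any parameter distribution and any measurable real function $f(y)$, the qubit measurement $O(e^{if})$ is attainable. Let $\mathcal W$ be the set of functions $w(y)$ for which $[\openone+O(w)]/2$ is attainable. It is closed under limits in probability. It contains $e^{i(\lambda y_m+c)}$, since the constant $c$ can be absorbed in $V$.

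Two operations preserve $\mathcal W$. First, encode $\ket z\mapsto\ket{zz}$, measure $O(w_1)$ and $O(w_2)$, and multiply the signs. This measures $O(w_1w_2)$. Second, encode
\begin{equation}
\ket z\mapsto\ket{\bar z}=\frac12\sum_{z_1\oplus z_2\oplus z_3=z}\ket{z_1z_2z_3},
\end{equation}
measure $O_i=O(w_i)$ on qubit $i$, and return the majority sign $(s_1+s_2+s_3-s_1s_2s_3)/2$. Each $O_i$, and also their product, changes the parity of the bit string and has no diagonal elements in the code. The off-diagonal elements are
\begin{align}
\bra{\bar0}O_i\ket{\bar1}&=\operatorname{Re}w_i,\nonumber\\
\bra{\bar0}O_1O_2O_3\ket{\bar1}&=\prod_i\operatorname{Re}w_i-i\prod_i\operatorname{Im}w_i .
\end{align}
Hence $\mathcal W$ contains
\begin{equation}
w=\frac12\Big[\sum_i\operatorname{Re}w_i-\prod_i\operatorname{Re}w_i+i\prod_i\operatorname{Im}w_i\Big].
\end{equation}
For $w_i=e^{i\delta f_i}$ the terms of order $\delta^2$ cancel, and $w=1+\tfrac i2\delta^3f_1f_2f_3$ up to terms of order $\delta^4$. Choosing $\delta^3=2t/k$, we obtain for every $y$ and every real $t$
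\begin{equation}
\lim_{k\to\infty}w^k=e^{itf_1f_2f_3}.
\end{equation}

Consider the real functions $f$ with $e^{itf}\in\mathcal W$ for all $t$. They form a vector space that contains the constants and the coordinates. We have just shown that it is closed under products, on taking $f_3=1$. It therefore contains all polynomials. By the theorems of Lusin and Weierstrass, every measurable $f$ is a limit in probability of polynomials, which proves the claim.

Two consequences will be used. For any measurable set $\mathcal S$, we can measure a qubit in the $Z$ basis if $y\in\mathcal S$ and in the $X$ basis otherwise. To do so, let $f$ take the values $\pi/2$ and $0$, and absorb a fixed rotation in $V$. We can also learn whether $y\in\mathcal S$, by measuring an extra qubit prepared in $\ket+$ with $f$ taking the values $\pi$ and $0$.

\emph{Step 3: measuring or erasing.} Let $P$ be a projector, $R=\openone-2P$, and $K\ge2$ an integer. Suppose that $E'(y,x)$ is attainable, where the extra parameter $x$ is uniform on $\{0,\dots,K-1\}$ and independent of $y$. We claim that for any measurable $\mathcal S$ the function
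\begin{equation}
E(y)=\begin{cases}\tilde P, & y\in\mathcal S,\\[3pt]
\dfrac1K\displaystyle\sum_xR^xE'(y,x)R^x, & y\notin\mathcal S,\end{cases}
\label{eq:step3}
\end{equation}
is attainable with the parameters $y$ alone. Here $\tilde P$ is a fixed operator with $\|\tilde P-P\|\le1/K$.

Choose a readout that approximates $E'$, with isometry $V'$. Let $I$ be the set of its qubits whose angles have the form $\lambda_ix$, and put $\Lambda=\sum_{i\in I}\lambda_i\kb11_i$. Let $C$ copy each qubit of $I$ onto a fresh qubit, $\ket z\mapsto\ket{zz}$. We add a $K$-dimensional pointer and use the isometry
\begin{equation}
\ket\psi\mapsto\frac1{\sqrt K}\sum_x\ket x\otimes C\,e^{ix\Lambda}\,V'R^x\ket\psi .
\end{equation}

The qubits outside $I$ are measured as before, and those in $I$ are measured in the $X$ basis. The copies are measured in the $Z$ basis if $y\in\mathcal S$ and in the $X$ basis otherwise, and an extra qubit reports which case holds. By Step 2 these last measurements can be made as accurate as we like, so we treat them as exact. The pointer undergoes the phase measurement $\kb\chi\chi\,d\chi/2\pi$, with $\ket\chi=\sum_xe^{ix\chi}\ket x$.

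If $y\notin\mathcal S$, we ignore the pointer result, so that $x$ is a uniform classical variable. We multiply the sign of each qubit in $I$ by that of its copy. Since $C^\dagger(X\otimes X)C=X$, this amounts to measuring $X$ after the gate $e^{ix\Lambda}$, which is the measurement of $O(e^{i\lambda_ix})$. Applying the decision function of the chosen readout gives the second line of Eq.~\eqref{eq:step3}. The error is at most that of the readout, averaged over $x$.

If $y\in\mathcal S$, the copies reveal a bit string $z$, with projector $\Pi_z$, and hence the value $\Lambda(z)$. We answer ``yes'' if $\chi-\Lambda(z)\in[\pi/2,3\pi/2)$ modulo $2\pi$, and ignore the remaining qubits. There are finitely many strings, so finitely many bins of $\chi$ suffice. The Kraus operator for $(z,\chi)$ is
\begin{equation}
\frac{1}{\sqrt K}\,\Pi_zV'\sum_xe^{-ix[\chi-\Lambda(z)]}R^x .
\end{equation}
Shifting $\chi$ and using $\sum_zV'^\dagger\Pi_zV'=\openone$, we find that the operator for ``yes'' is
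\begin{equation}
\tilde P=\int_{\pi/2}^{3\pi/2}\frac{d\chi}{2\pi K}\,\Big|\sum_xe^{-ix\chi}R^x\Big|^2 .
\end{equation}
On the kernel of $P$, where $R=1$, this is a number $e_K$. We have $e_K\le1/K$, because $|\sum_xe^{-ix\chi}|^2\le1/\sin^2(\chi/2)\le2$ on the interval. On the range of $P$, where $R=-1$, it equals $1-e_K$. This proves the claim.

\emph{Step 4: an arbitrary projection.} Fix $\delta>0$ and rank-one projectors $P_1,\dots,P_L$ on the idler space. Let $R_\ell=\openone-2P_\ell$, and define $U_1=\openone$ and $U_{\ell+1}=R_\ell^{x_\ell}U_\ell$, where $x_\ell\in\{0,\dots,K-1\}$. Let $\mathcal S_\ell$ be the set of $(y,x_1,\dots,x_{\ell-1})$ for which
\begin{equation}
\big\|U_\ell^\dagger P_\ell U_\ell-\kb{v}{v}\big\|\le\delta .
\label{eq:stop}
\end{equation}
Start from $E_{L+1}=0$. For $\ell=L,\dots,1$, define $E_\ell(y,x_1,\dots,x_{\ell-1})$ by Eq.~\eqref{eq:step3} with $P=P_\ell$, $\mathcal S=\mathcal S_\ell$ and $E'=E_{\ell+1}$. By Step 3 and induction, $E_1(y)$ is attainable.

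Unfolding the recursion shows that $E_1(y)$ is an average over independent uniform $x_1,\dots,x_L$. The averaged operator is $U_\ell^\dagger\tilde P_\ell U_\ell$ at the first $\ell$ that satisfies Eq.~\eqref{eq:stop}, and zero if there is no such $\ell$.

Suppose that the $P_\ell$ are drawn independently from the unitarily invariant distribution. Given $y$, the $x$'s and the earlier projectors, Eq.~\eqref{eq:stop} holds with a probability $p>0$ that depends only on $d$ and $\delta$. It therefore fails at all $L$ stages with probability $(1-p)^L$. Some fixed list of projectors does at least as well, on average over $y$ and the $x$'s. For that list,
\begin{equation}
\int\big\|E_1(y)-\kb vv\big\|\,d\mu\le\delta+\frac1K+(1-p)^L .
\end{equation}
The right side can be made arbitrarily small, so $\kb vv$ is attainable. With Step 1 and Eq.~\eqref{eq:ideal}, this proves Eq.~\eqref{eq:result3}.

The construction draws on several known ideas. Displacements and parity are standard tools for coherent-state qubits \cite{ralph}. Adding angles on a GHZ state is used in non-adaptive measurement-based computation \cite{hoban}. The third-order rotation in Step 2 is the coherent error of a repetition code \cite{greenbaum}, here put to use. Step 3 is a form of quantum erasure \cite{scully}, and Step 4 repeats until a random by-product is favorable, as in Vaidman's non-local measurements \cite{vaidman}. Ancillary light is also known to improve fixed linear-optical Bell and projective measurements \cite{grice,chabaud}.

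\section{Conclusions}

We have shown that restricting the receiver to fixed beam splitters and photon counters costs nothing in the error exponent of target detection. Such receivers approach the Nair--Gu bound for every reflectivity and noise level, with no phase reference. In particular, multi-photon noise does not force the use of a non-linear analyzer. For a thermal background, even the polarization-entangled pairs of Ref.~\cite{aguilar} keep their advantage over separable photons at arbitrarily small signal to noise ratio, provided that the full counting record is used.

The three schemes make very different demands. That of Sec.~\ref{sec:pair} needs only a Bell pair and number-resolving detectors, but it does not beat coherent light. That of Sec.~\ref{sec:hole} does so with minimal receiver hardware, but it needs a $d$-photon entangled probe with very little idler loss. The scheme of Sec.~\ref{sec:limit} moves all the complexity into the preparation of the idler, which is a highly non-Gaussian state. We have not bounded its size in any useful way, and our proof assumes lossless storage and exact photon counting. The last two schemes also need very large $d$, as does any known Bell-state protocol that beats coherent light in bright noise \cite{shapiro}.

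Equation~\eqref{eq:main} therefore settles what fixed linear optics can do in principle. How closely it can be approached with a small and lossy idler remains open.

\end{document}
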